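\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\freq}{\mathbf{n}\cdot\boldsymbol{\zeta}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tr}{{}^t\!}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

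\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short construction of the leading profile]{Multiphase geometric optics for hyperbolic quasilinear boundary value problems: a short construction of the leading profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kilque's theorem on the leading profile of weakly nonlinear geometric optics, for quasilinear hyperbolic boundary value problems forced by several phases. The profile solves infinitely many transport equations coupled by resonances. When these equations are normalized by their time derivative, strict hyperbolicity alone gives the coupling coefficients the approximate symmetry that the energy method requires. A single estimate then covers resonances and self-interactions together. We obtain a smooth profile on a time interval independent of the order of regularity, and either one of the two technical assumptions of the original statement is enough.
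\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about quasilinear hyperbolic systems in a half-space, forced on the boundary by oscillations of amplitude and wavelength $\epsilon$ with several planar phases. A WKB ansatz leads to a nonlinear system for a leading profile. Kilque solved this system in \cite[Theorem 4.1]{Kil21}, and our purpose is to prove that theorem by a much shorter argument. Neither paper addresses the convergence of the expansion to an exact solution.

Hyperbolic geometric optics originates in \cite{Lax57}. For the Cauchy problem, resonant multiphase expansions were derived in \cite{HMR86} and justified in \cite{JMR95}, where the almost periodic spaces used below have their source. For boundary value problems, the semilinear multiphase case is treated in \cite{Wil96}, and the quasilinear case with one boundary phase in \cite{Wil02,CGW11,Her15}. For the quasilinear case with several boundary phases, the proof in \cite{Kil21} is the only one we know. The later work \cite{Kil22} concerns weakly stable problems.

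There are two difficulties: the resonances may be infinite in number, and the frequencies may approach the glancing set. In \cite{Kil21} the profile equations are viewed as an evolution in the normal variable, and their lack of symmetry is controlled by an assumption which sorts the resonances into two types. Separate estimates are proved for finite speed of propagation and for four classes of modes. A linearized problem is then solved by finite differences, and the nonlinear one by iteration. The necessary spectral bounds come from a detailed study of the block structure near glancing points.

Our proof rests on three observations. First, if each amplitude equation is normalized so that $\partial_t$ has coefficient one, the required symmetry is automatic, because the spectral projectors are Lipschitz on the characteristic variety (Lemma \ref{lem:sym}). One energy estimate then holds for every set of incoming modes, and it bounds the flux through each hyperplane parallel to the boundary. Second, this flux carries the normal velocity as a weight, but a wave of small normal velocity interacts only with waves of the same velocity, so the weight cancels (Proposition \ref{prop:apriori}). Third, the spectral bounds need no normal form: on the stable subspace the imaginary eigenvalues are simple, even at glancing points (Proposition \ref{prop:stable}). Existence follows by truncating the set of modes. The same energy identity with the weight $e^{-x_d}$ gives uniqueness and the absence of outgoing modes.

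The reduction to amplitudes, the treatment of the mean value, the decoupling of the boundary condition and the formula for the evanescent part follow \cite{Kil21}. Symmetrizing the cubic term of the energy is a classical device, see \cite[Chapter 11]{Rau12}, and is also used in \cite{Kil21}. The symmetry in question resembles Hunter's condition for nonlocal Burgers equations \cite{Hun89,Ben09}, which is derived from structural assumptions in \cite{BC12}. Lemma \ref{lem:sym} is a version, for resonance coefficients, of the familiar fact that a strictly hyperbolic system has a smooth symbolic symmetrizer. The logarithmic argument used for uniqueness at the lowest regularity goes back to Yudovich \cite{Yud63}. Apart from standard analysis, we quote only the linear theory of Kreiss, recalled in Section \ref{sec:UKL}.

Sections \ref{sec:not} and \ref{sec:frame} contain the assumptions and the function spaces. The theorem is stated in Section \ref{sec:main}, where we also explain in which sense the profile is unique, and it is proved in Section \ref{sec:constr}. Two proofs about the linear symbol are placed in the appendix.

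\bigskip

Constants $C$ and $c$ are positive and may change from line to line. We write $\tr r$ for the transpose of $r$.

\section{Notations and assumptions}\label{sec:not}

\subsection{Presentation of the problem}

Let $d\geq2$, $\omega_T:=(-\infty,T]\times\R^{d-1}$ and $\Omega_T:=\omega_T\times\R_+$, with variables $z'=(t,y)$, $x=(y,x_d)$ and $z=(t,x)$. The underlying problem is
\begin{equation}\label{eq:pb}
\left\{\begin{aligned}
&L(u^\epsilon,\partial_z)u^\epsilon:=\partial_tu^\epsilon+\sum_{j=1}^dA_j(u^\epsilon)\,\partial_{x_j}u^\epsilon=0&&\text{in }\Omega_T,\\
&Bu^\epsilon_{|x_d=0}=\epsilon\,G\big(z',z'\cdot\zeta_1/\epsilon,\dots,z'\cdot\zeta_m/\epsilon\big)&&\text{on }\omega_T,\\
&u^\epsilon_{|t\leq0}=0.
\end{aligned}\right.
\end{equation}
The $A_j$ are real $N\times N$ matrices, smooth near $0\in\R^N$, and $B$ is a real $M\times N$ matrix of rank $M$. The frequencies $\zeta_1,\dots,\zeta_m\in\R^d$, $m\geq2$, are linearly independent over $\mathbb Q$, and we write $\freq:=\sum n_j\zeta_j$ for $\n\in\Z^m$. The forcing term
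\[
G(z',\theta)=\sum_{\n\neq0}G_\n(z')\,e^{i\n\cdot\theta}\in H^\infty(\R^d\times\T^m)
\]
is real and vanishes for $t\leq0$.

\begin{assumption}[Noncharacteristic boundary]\label{as:nc}
The matrix $A_d(0)$ is invertible.
\end{assumption}

\subsection{Strict hyperbolicity}

For $\alpha=(\tau,\eta,\xi)\in\R\times\R^{d-1}\times\R$, set $L(0,\alpha):=\tau\Id+\sum_{j<d}\eta_jA_j(0)+\xi A_d(0)$.

\begin{assumption}[Strict hyperbolicity]\label{as:sh}
There are real analytic functions $\tau_1<\dots<\tau_N$ on $\R^d\setminus\{0\}$ such that $\det L(0,\alpha)=\prod_k\big(\tau-\tau_k(\eta,\xi)\big)$.
\end{assumption}

The set $\mathcal C$ of nonzero real characteristic frequencies is thus the disjoint union of the graphs $\tau=\tau_k(\eta,\xi)$. For $\alpha\in\mathcal C$, let $\pi_\alpha$ be the projector onto the line $\ker L(0,\alpha)$ along the range of $L(0,\alpha)$. It is real and depends only on $\R\alpha$. We choose a real unit vector $r_\alpha\in\ker L(0,\alpha)$, also depending only on $\R\alpha$; no continuity is required of this choice. We put $\pi_0:=\Id$, and $\pi_\alpha:=0$ for noncharacteristic $\alpha$.

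The intersection of $\mathcal C$ with the unit sphere is a compact submanifold, on which $\pi_\alpha$ is smooth and therefore Lipschitz. By homogeneity,
\begin{equation}\label{eq:lip}
|\pi_\alpha|\leq C,\qquad|\pi_\alpha-\pi_\gamma|\leq C\,\frac{|\alpha-\gamma|}{|\gamma|}\qquad(\alpha,\gamma\in\mathcal C).
\end{equation}

For $\alpha$ on the $k$-th graph, let $\mathbf v_\alpha=(\mathbf v'_\alpha,v_\alpha):=-\nabla_{\eta,\xi}\tau_k$, so that $v_\alpha=-\partial_\xi\tau_k$ is the \emph{normal velocity}. The frequency $\alpha$ is \emph{incoming}, \emph{outgoing} or \emph{glancing} according as $v_\alpha>0$, $v_\alpha<0$ or $v_\alpha=0$. Differentiating $L(0,\alpha)\pi_\alpha=0$ along the graph and multiplying on the left by $\pi_\alpha$ gives Lax's identity
\begin{equation}\label{eq:lax}
\pi_\alpha L(0,\partial_z)\pi_\alpha=X_\alpha\pi_\alpha,\qquad X_\alpha:=\partial_t+\mathbf v'_\alpha\cdot\nabla_y+v_\alpha\partial_{x_d}.
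\end{equation}
In particular $\mathbf v_\alpha$ is bounded and depends only on $\R\alpha$.

\subsection{The uniform Kreiss-Lopatinskii condition and the stable subspace}\label{sec:UKL}

Let $\Xi$ be the set of nonzero $\zeta=(\tau-i\lambda,\eta)\in\C\times\R^{d-1}$ with $\lambda\geq0$, let $\Xi_0$ be the subset where $\lambda=0$, and put
\[
\A(\zeta):=-iA_d(0)^{-1}\Big((\tau-i\lambda)\Id+\sum_{j<d}\eta_jA_j(0)\Big).
\]
Then $\A(\zeta)r=i\xi r$ if and only if $L(0,(\zeta,\xi))r=0$. For $\lambda>0$ the matrix $\A(\zeta)$ has no imaginary eigenvalue, and its stable subspace $E_-(\zeta)$ extends to a continuous vector bundle over $\Xi$, see \cite{Kre70} or \cite[Chapter 4]{BS07}.

\begin{assumption}[Uniform Kreiss-Lopatinskii condition]\label{as:ukl}
For every $\zeta\in\Xi$, the map $B:E_-(\zeta)\to\C^M$ is an isomorphism.
\end{assumption}

Its inverse is bounded uniformly in $\zeta$, by homogeneity and compactness. Under Assumptions \ref{as:nc}--\ref{as:ukl}, Kreiss's theorem \cite{Kre70} gives, for all large $\lambda$,
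\begin{equation}\label{eq:kreiss}
\lambda\,\norm{e^{-\lambda t}u}_{L^2}\leq C\,\norm{e^{-\lambda t}L(0,\partial_z)u}_{L^2}
\end{equation}
whenever $u\in H^1(\R^d\times\R_+)$ has compact support in time and $Bu_{|x_d=0}=0$.

\begin{assumption}\label{as:two}
If $\partial_\xi\tau_k(\eta,\xi)=0$, then $\partial_\xi^2\tau_k(\eta,\xi)\neq0$.
\end{assumption}

The \emph{glancing set} $\G$ consists of the $\zeta\in\Xi_0$ such that some $(\zeta,\xi)\in\mathcal C$ is glancing. For $\zeta\in\Xi_0$, let $E^e_-(\zeta)$ be the sum of the generalized eigenspaces of $\A(\zeta)$ for the eigenvalues of negative real part. The following facts are due to Williams \cite{Wil96}, see also \cite[Appendix A]{Kil21}. A direct proof is given in Appendix \ref{app:stable}.

\begin{proposition}\label{prop:stable}
For $\zeta\in\Xi_0\setminus\G$,
\begin{equation}\label{eq:dec}
E_-(\zeta)=E_-^e(\zeta)\oplus\bigoplus_{(\zeta,\xi)\ \mathrm{incoming}}\C\,r_{(\zeta,\xi)}.
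\end{equation}
The projectors of this decomposition, and the restrictions of $e^{\psi\A(\zeta)}$ to $E_-(\zeta)$ for $\psi\geq0$, are bounded uniformly in $\zeta$ and $\psi$.
\end{proposition}

\section{Functional framework}\label{sec:frame}

\subsection{Frequencies inside the domain}

Let $\F_b:=\{\freq:\n\in\Z^m\}$ be the group of boundary frequencies.

\begin{assumption}\label{as:ng}
No nonzero element of $\F_b$ belongs to $\G$.
\end{assumption}

Every $\alpha\in\F_b\times\R$ can be written $(\n_\alpha\cdot\boldsymbol\zeta,\xi)$ with a unique $\n_\alpha\in\Z^m$. The set $\F^\osc:=\mathcal C\cap(\F_b\times\R)$ is the union of its incoming part $\F^\inc$ and its outgoing part $\F^\out$, both stable under $\alpha\mapsto-\alpha$. For $\alpha\in\F^\osc$, the number $i\xi$ is an eigenvalue of $\A(\n_\alpha\cdot\boldsymbol\zeta)$. Hence $\n_\alpha\neq0$, and
\begin{equation}\label{eq:fibre}
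|\alpha|\leq C|\n_\alpha|,\qquad\#\{\alpha\in\F^\osc:\n_\alpha=\n\}\leq N.
\end{equation}
We call \emph{resonance} any relation $\beta+\gamma=\alpha$ between three elements of $\F^\osc$. This includes self-interactions, in which the three are collinear.

\begin{assumption}\label{as:mix}
A sum of two elements of $\F^\inc$ is never outgoing, and a sum of two elements of $\F^\out$ is never incoming.
\end{assumption}

Each member of a resonance is, up to signs, the sum of the other two. So the three members are all incoming or all outgoing.

\begin{assumption}\label{as:res}
There is $v_*>0$ such that $v_\alpha\geq v_*$ whenever $\beta+\gamma=\alpha$ is an incoming resonance with $\beta,\gamma$ not collinear.
\end{assumption}

\begin{remark}\label{rem:hyp}
These assumptions follow from those of \cite{Kil21}. Assumptions \ref{as:nc}--\ref{as:ng} have the same numbers there, and our Assumption \ref{as:mix} is Assumption 7 there. That paper makes two more. Its Assumption 6 is the small divisor condition
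\begin{equation}\label{eq:sd}
\dist(\zeta,\G)\geq c\,|\zeta|^{-a_1}\qquad(\zeta\in\F_b\setminus\{0\}),
\end{equation}
which we do not need. Its Assumption 8 implies that, outside finitely many directions, every incoming $\alpha$ produced by a noncollinear resonance satisfies $|\tilde\pi_\alpha r_\alpha|\geq c$, where
\[
\tilde\pi_\alpha:=A_d(0)^{-1}\pi_\alpha A_d(0).
\]
By \eqref{eq:lax} we have $\tilde\pi_\alpha r_\alpha=v_\alpha A_d(0)^{-1}r_\alpha$, and $v_\alpha>0$ on each exceptional direction. This gives Assumption \ref{as:res}.
\end{remark}

\begin{example}
For the two-dimensional isentropic Euler equations at a subsonic inflow of speed $u_0$, with the boundary phases chosen in \cite[Section 3.1]{Kil21}, the noncollinear resonances lie on the plane $\tau=-u_0\xi$. Assumption \ref{as:res} then holds with $v_*=u_0$, and no resonance coefficient has to be computed.
\end{example}

\subsection{Spaces of profiles}

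We use the spaces of \cite{Kil21}. Orders of regularity are nonnegative integers, and $H^s_+$ denotes the functions in $H^s$ that vanish for $t<0$. Let $\mathcal E_{s,T}$ be the space of bounded continuous functions of $(x_d,\psi_d)\in\R_+^2$ with values in $H^s_+(\omega_T\times\T^m)$, with the supremum norm. The space $\P^\osc_{s,T}$ is the closure in $\mathcal E_{s,T}$ of the finite sums $\sum_\xi V_\xi(z,\theta)e^{i\xi\psi_d}$, $\xi\in\R$. The space $\P^\ev_{s,T}$ consists of the elements of $\mathcal E_{s,T}$ that tend to zero in $H^s$ as $\psi_d\to\infty$, for each $x_d$. Finally $\P_{s,T}:=\P^\osc_{s,T}\oplus\P^\ev_{s,T}$, with the sum of the two norms, and we write $U=U^\osc+U^\ev$.

For $\alpha=(\freq,\xi)$, put $e_\alpha:=e^{i\n\cdot\theta+i\xi\psi_d}$ and
\[
U_\alpha(z):=\lim_{R\to\infty}\frac1{(2\pi)^mR}\int_0^R\!\!\int_{\T^m}U\,\overline{e_\alpha}\,d\theta\,d\psi_d.
\]
For $U\in\P_{s,T}$ these coefficients belong to $C_b(\R_+;H^s_+(\omega_T))$, and $U^\ev$ does not contribute to them. They determine $U^\osc$ and satisfy Bessel's inequality, as for any almost periodic function \cite{Cor09}. We write $U^\ev_\n(z,\psi_d)$ for the Fourier coefficients of $U^\ev$ in $\theta$.

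We shall mostly work with families $a=(a_\alpha)_{\alpha\in\Lambda}$ of scalar functions, indexed by a \emph{symmetric} set $\Lambda=-\Lambda\subset\F^\osc$. Such a family is \emph{real} if $a_{-\alpha}=\overline{a_\alpha}$. For a multi-index $\nu$ of length $d+m$, the operator $D^\nu$ acts on $a_\alpha$ as $(\partial_{z'},i\n_\alpha)^\nu$. We set
\[
\langle a,b\rangle_{k,t}:=\sum_{|\nu|\leq k}\sum_{\alpha\in\Lambda}\int_{\omega_t}(D^\nu a)_\alpha\,\overline{(D^\nu b)_\alpha}\,dz',\qquad\norm a_{k,t}^2:=\langle a,a\rangle_{k,t}.
\]
By Parseval's identity in $\theta$ and \eqref{eq:fibre},
\begin{equation}\label{eq:pars}
\sup_{\psi_d\geq0}\Big\|\sum_{\alpha\in\Lambda}a_\alpha r_\alpha e_\alpha\Big\|_{H^k(\omega_T\times\T^m)}\leq C\norm a_{k,T}.
\end{equation}

\section{Ansatz and main result}\label{sec:main}

Set $A_0:=\Id$, $\tilde A_j:=A_d^{-1}A_j$, $\tilde L:=A_d^{-1}L$ and $\tilde L_1(u,\zeta):=\sum_{j=0}^{d-1}\zeta^j\,d\tilde A_j(0)\cdot u$ for $\zeta=(\zeta^0,\dots,\zeta^{d-1})$. Inserting the ansatz
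\[
u^\epsilon\sim\epsilon\,U\big(z,z'\cdot\zeta_1/\epsilon,\dots,z'\cdot\zeta_m/\epsilon,x_d/\epsilon\big)+\cdots
\]
into \eqref{eq:pb} leads formally \cite[Section 5]{Kil21} to the following system for the real profile $U(z,\theta,\psi_d)$:
\begin{subequations}\label{eq:prof}
\begin{align}
\E\,U&=U,\label{eq:pol}\\
\widetilde{\E^i}\Big[\tilde L(0,\partial_z)U+\sum_{j=1}^m\tilde L_1(U,\zeta_j)\,\partial_{\theta_j}U\Big]&=0,\label{eq:evo}\\
BU_{|x_d=0,\psi_d=0}&=G,\label{eq:bc}\\
U_{|t\leq0}&=0.
\end{align}
\end{subequations}
The projectors $\E$ and $\widetilde{\E^i}$ are defined coefficient by coefficient. Equation \eqref{eq:pol} means that $\pi_\alpha U_\alpha=U_\alpha$ for all $\alpha\in\F_b\times\R$, and that
\begin{equation}\label{eq:polev}
U^\ev_{\mathbf 0}=0,\qquad U_\n^\ev(z,\psi_d)=e^{\psi_d\A(\freq)}U^\ev_\n(z,0)\ \text{ with }\ U^\ev_\n(z,0)\in E^e_-(\freq)\quad(\n\neq0).
\end{equation}
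Equation \eqref{eq:evo} means that $\tilde\pi_\alpha[\,\cdots]_\alpha=0$ for all $\alpha$, the derivative in $x_d$ being taken in the sense of distributions.

These equations say nothing about the way $U^\ev$ depends on $x_d$. As in \cite[Section 6.6.3]{Kil21}, we fix a real function $\chi\in C_0^\infty(\R_+)$ with $\chi(0)=1$, and we call $U$ \emph{normalized} if $U^\ev=\chi(x_d)\,U^\ev_{|x_d=0}$. Let $s_1$ be the smallest integer greater than $1+(d+m)/2$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:nc}--\ref{as:res} hold.
\begin{enumerate}[label=\roman*),leftmargin=0.8cm]
\item There is $T>0$, depending on $G$ only through its $H^{s_1}$ norm, such that \eqref{eq:prof} has a normalized solution $U$ which belongs to $\P_{k,T}$ for every $k$. Its oscillating part contains only incoming frequencies, and
\[
\norm U_{\P_{k,T}}\leq C_k\norm G_{H^k(\omega_T\times\T^m)}.
\]
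\item Let $s\geq1+(d+m)/2$. Every solution of \eqref{eq:prof} in $\P_{s,T}$ has the same oscillating part as $U$, and the same evanescent part on $\{x_d=0\}$. In particular $U$ is the only normalized solution in $\P_{s,T}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{Kil21} asserts existence and uniqueness in $\P_{s,T}$ for $s\geq h+(d+m)/2$, where $h\geq(3+a_1)/2$ is an integer. Since $\G$ is a cone and $\F_b$ is unbounded, \eqref{eq:sd} forces $a_1\geq-1$; we adopt the same convention if $\G$ is empty. Thus $h\geq1$, and by Remark \ref{rem:hyp} that theorem is contained in Theorem \ref{thm:main}.

Uniqueness has to be understood there, as here, up to the choice of the lifting in $x_d$. Indeed, if $0\neq w\in E^e_-(\freq)$ and $\varphi\in C_0^\infty$ is real and supported in $\{t>0,\,x_d>0\}$, then adding $\varphi(z)\Re\big(e^{i\n\cdot\theta}e^{\psi_d\A(\freq)}w\big)$ to a solution gives another one. If all the spaces $E^e_-(\freq)$ are trivial, then $U^\ev=0$ and no normalization is needed.
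\end{remark}

\section{Construction of the leading profile}\label{sec:constr}

\subsection{Resonance coefficients}

For $\gamma=(\zeta,\xi)$, put $L_1(u,\gamma):=A_d(0)\tilde L_1(u,\zeta)$. All we use about this matrix is that it is a real bilinear function of $(u,\gamma)$. To a resonance $\beta+\gamma=\alpha$ we attach the real number
\[
\kappa(\beta,\gamma):=\tr r_\alpha\,\pi_\alpha\,L_1(r_\beta,\gamma)\,r_\gamma,
\]
which satisfies $\kappa(-\beta,-\gamma)=-\kappa(\beta,\gamma)$. The coefficient $\Gamma$ of \cite{Kil21} is $\kappa(\beta,\gamma)/v_\alpha$. The next lemma compares the resonance $\beta+\gamma=\alpha$ with the reverse one, $-\beta+\alpha=\gamma$.

\begin{lemma}\label{lem:sym}
For every resonance $\beta+\gamma=\alpha$,
\[
|\kappa(\beta,\gamma)|\leq C|\n_\gamma|,\qquad|\kappa(\beta,\gamma)-\kappa(-\beta,\alpha)|\leq C|\n_\beta|.
\]
\end{lemma}

\begin{proof}
The matrix $P:=L_1(r_\beta,\gamma)$ is $O(|\gamma|)$, which with \eqref{eq:fibre} gives the first bound. By bilinearity, $L_1(r_{-\beta},\alpha)=P+O(|\beta|)$. By \eqref{eq:lip},
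\[
\pi_\alpha=\pi_\gamma+O(|\beta|/|\gamma|),\qquad r_\alpha=\pi_\alpha r_\alpha=\varrho\,r_\gamma+O(|\beta|/|\gamma|),
\]
where the real number $\varrho$ is defined by $\pi_\gamma r_\alpha=\varrho\,r_\gamma$. The projectors, the vectors $r$ and $\varrho$ are bounded. Replacing one factor at a time, we find that
\[
\kappa(\beta,\gamma)=\tr r_\alpha\pi_\alpha Pr_\gamma\qquad\text{and}\qquad\kappa(-\beta,\alpha)=\tr r_\gamma\pi_\gamma Pr_\alpha+O(|\beta|)
\]
are both equal to $\varrho\,\tr r_\gamma\pi_\gamma Pr_\gamma+O(|\beta|)$. We conclude with \eqref{eq:fibre}.
\end{proof}

\subsection{Reducing the system}

For a symmetric set $\Lambda\subset\F^\osc$, consider the system
\begin{equation}\label{eq:S}\tag{$S_\Lambda$}
X_\alpha a_\alpha+Q_\alpha(a,a)=0\quad(\alpha\in\Lambda),\qquad Q_\alpha(a,b):=i\sum_{\substack{\beta,\gamma\in\Lambda\\\beta+\gamma=\alpha}}\kappa(\beta,\gamma)\,a_\beta\,b_\gamma.
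\end{equation}
The map $Q$ preserves real families. A \emph{solution of class $H^s$} is a real solution such that each $a_\alpha$ belongs to $C_b(\R_+;H^s_+(\omega_T))$ and $\sup_{x_d}\norm{a(x_d)}_{s,T}<\infty$.

\begin{proposition}\label{prop:red}
Let $s\geq1+(d+m)/2$. A real profile $U\in\P_{s,T}$ solves \eqref{eq:prof} if and only if the following three conditions hold.
\begin{enumerate}[label=\roman*),leftmargin=0.8cm]
\item $U^\osc=\sum_{\alpha\in\F^\osc}a_\alpha r_\alpha e_\alpha$, where the restrictions of $a$ to $\F^\inc$ and $\F^\out$ are solutions of class $H^s$ of $(S_{\F^\inc})$ and $(S_{\F^\out})$.
\item $U^\ev$ satisfies \eqref{eq:polev}.
\item For every $\n\neq0$,
\begin{equation}\label{eq:bcn}
B\Big(U^\ev_\n(z',0,0)+\sum_{\n_\alpha=\n}a_\alpha(z',0)\,r_\alpha\Big)=G_\n(z').
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eq:pol} says that ii) holds, and that the only coefficients of $U$ that can be nonzero are the mean value $U_0$ and $U_\alpha=a_\alpha r_\alpha$ for $\alpha\in\F^\osc$. Assume this. Bessel's inequality bounds $\norm{a(x_d)}_{s,T}$ uniformly in $x_d$. By \eqref{eq:pars}, for each $x_d$ the series $U_0+\sum a_\alpha r_\alpha e_\alpha$ converges in $H^s$, uniformly in $\psi_d$, and its sum is $U^\osc$. Since $H^s\subset L^\infty$, the quadratic term of \eqref{eq:evo} can be expanded term by term, and the products containing $U^\ev$ tend to zero in $L^2$ as $\psi_d\to\infty$. After multiplication by $A_d(0)$, equation \eqref{eq:evo} therefore reads
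\begin{equation}\label{eq:modes}
\pi_\alpha\Big(L(0,\partial_z)U_\alpha+i\sum_{\beta+\gamma=\alpha}L_1(U_\beta,\gamma)\,U_\gamma\Big)=0\qquad(\alpha\in\F^\osc\cup\{0\}).
\end{equation}

For $\alpha=0$, the sum is $\sum_\gamma a_{-\gamma}a_\gamma L_1(r_\gamma,\gamma)r_\gamma$. It vanishes because its general term is odd in $\gamma$. The zero modes of \eqref{eq:evo} and \eqref{eq:bc} are thus $L(0,\partial_z)U_0=0$ and $BU_{0|x_d=0}=0$. They force $U_0=0$. Indeed, let $T'<T$, let $\phi(t)$ be smooth, equal to $1$ for $t\leq T'$ and to $0$ near $T$, and set $u:=\phi(t)e^{-x_d}U_0$, extended by zero. Then $u\in H^1$ and
\[
L(0,\partial_z)u=-A_d(0)u+\phi'(t)e^{-x_d}U_0.
\]
For large $\lambda$, \eqref{eq:kreiss} gives $\norm{e^{-\lambda t}u}_{L^2}\leq Ce^{-\lambda T'}$. Letting $\lambda\to\infty$, we get $u=0$ for $t<T'$.

When $U_0=0$, Lax's identity \eqref{eq:lax} turns the other equations \eqref{eq:modes} into $(S_{\F^\osc})$. By Assumption \ref{as:mix}, this system splits into $(S_{\F^\inc})$ and $(S_{\F^\out})$. The nonzero Fourier modes of \eqref{eq:bc} are \eqref{eq:bcn}. The same computations prove the converse.
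\end{proof}

Using \eqref{eq:dec}, define $w_\n(z')\in E^e_-(\freq)$ and scalar functions $g_\alpha(z')$ by
\begin{equation}\label{eq:data}
\big(B_{|E_-(\freq)}\big)^{-1}G_\n=w_\n+\sum_{\alpha\in\F^\inc,\ \n_\alpha=\n}g_\alpha r_\alpha.
\end{equation}
If the outgoing amplitudes vanish, the vector on which $B$ acts in \eqref{eq:bcn} lies in $E_-(\freq)$. So \eqref{eq:bcn} is then equivalent to
\begin{equation}\label{eq:traces}
a_{\alpha|x_d=0}=g_\alpha\quad(\alpha\in\F^\inc),\qquad U^\ev_{\n|x_d=0,\psi_d=0}=w_\n\quad(\n\neq0).
\end{equation}
By Proposition \ref{prop:stable}, $w_\n$ and $g_\alpha$ are obtained from $G_\n$ by uniformly bounded linear maps independent of $z'$. Hence
\begin{equation}\label{eq:g}
\norm g_{k,T}\leq C\norm G_{H^k(\omega_T\times\T^m)}.
\end{equation}
For real $\zeta$ we have $\A(-\zeta)=\overline{\A(\zeta)}$ and $E_-(-\zeta)=\overline{E_-(\zeta)}$, so $g$ is real and $w_{-\n}=\overline{w_\n}$.

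\subsection{A priori estimates}

The next lemma contains all that we need about the nonlinearity. In it, $x_d$ is fixed.

\begin{lemma}\label{lem:Q}
Let $\Lambda$ be symmetric. The following estimates hold, with constants independent of $\Lambda$ and $t$.
\begin{enumerate}[label=\roman*),leftmargin=0.8cm]
\item If $a$ is real and $\norm a_{k,t}$ is finite for all $k$, then for all $k$
\[
|\Re\langle Q(a,a),a\rangle_{k,t}|\leq C_k\norm a_{s_1,t}\norm a_{k,t}^2.
\]
\item Let $s\geq1+(d+m)/2$. If $a,\tilde a$ are real, $\norm a_{s,t},\norm{\tilde a}_{s,t}\leq K$ and $b:=a-\tilde a$, then for all $R\geq2$
\[
|\Re\langle Q(a,a)-Q(\tilde a,\tilde a),b\rangle_{0,t}|\leq C_K\big(\sqrt{\log R}\,\norm b_{0,t}^2+R^{-1}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $t$. Fix a linear extension operator from $\omega_t$ to $\R^d$ that is bounded on every $H^k$ \cite[Chapter VI]{Ste70}. By translation, its norms can be taken independent of $t$. Let $\widehat{a_\alpha}$ be the Fourier transform of the extension of $a_\alpha$. For $p=(\rho,\n)\in\R^d\times\Z^m$, set
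\[
a^{[l]}(p):=\langle p\rangle^l\sum_{\n_\alpha=\n}|\widehat{a_\alpha}(\rho)|,\qquad\langle p\rangle:=(1+|p|^2)^{1/2}.
\]
By \eqref{eq:fibre} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:maj}
\norm{a^{[l]}}_{L^2}\leq C_l\norm a_l,\qquad\norm{a^{[l]}}_{L^1}\leq C_k\norm a_k\quad\text{if }k>l+(d+m)/2.
\end{equation}
If $|\mu(\beta,\gamma)|\leq|\n_\beta|^j|\n_\gamma|^{j'}$, then
\begin{equation}\label{eq:conv}
\Big\|\Big(\sum_{\beta+\gamma=\alpha}\mu(\beta,\gamma)(D^\nu a)_\beta(D^{\nu'}b)_\gamma\Big)_\alpha\Big\|_0\leq C\,\big\|a^{[|\nu|+j]}*b^{[|\nu'|+j']}\big\|_{L^2}.
\end{equation}
To see this, form the same sums with the extended functions. The moduli of their Fourier transforms, added over $\n_\alpha=\n$, are bounded by a constant times the convolution at $(\rho,\n)$, and Plancherel's theorem applies.

Now let $a$ be real. In the sum
\[
\langle Q(a,b),b\rangle_0=\sum_{\beta+\gamma=\alpha}i\,\kappa(\beta,\gamma)\int_{\omega_t}a_\beta\,b_\gamma\,\overline{b_\alpha},
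\]
take complex conjugates and change $(\beta,\gamma,\alpha)$ into $(-\beta,\alpha,\gamma)$. This is allowed, because the sum of the absolute values is at most $C\norm{a^{[0]}}_{L^1}\norm b_1\norm b_0$, which is finite in both cases of the lemma. We obtain
\[
2\Re\langle Q(a,b),b\rangle_0=\sum_{\beta+\gamma=\alpha}i\,\big(\kappa(\beta,\gamma)-\kappa(-\beta,\alpha)\big)\int_{\omega_t}a_\beta\,b_\gamma\,\overline{b_\alpha}.
\]
Lemma \ref{lem:sym} and \eqref{eq:conv} give
\begin{equation}\label{eq:key}
|\Re\langle Q(a,b),b\rangle_0|\leq C\,\norm{a^{[1]}*b^{[0]}}_{L^2}\norm b_0.
\end{equation}

i) Let $|\nu|\leq k$. Since $\n_\alpha=\n_\beta+\n_\gamma$ in a resonance, the Leibniz rule holds:
\[
D^\nu Q(a,a)=Q(a,D^\nu a)+\sum_{0\neq\nu'\leq\nu}\binom\nu{\nu'}Q(D^{\nu'}a,D^{\nu-\nu'}a).
\]
By \eqref{eq:key}, Young's inequality and \eqref{eq:maj}, the first term contributes at most $C\norm a_{s_1}\norm a_k^2$. By Lemma \ref{lem:sym} and \eqref{eq:conv}, each of the other terms has norm at most $C\norm{a^{[l]}*a^{[l']}}_{L^2}$, with $l,l'\geq1$ and $l+l'\leq k+1$. For such exponents $\langle p\rangle^l\langle q\rangle^{l'}\leq\langle p\rangle\langle q\rangle^k+\langle p\rangle^k\langle q\rangle$, so
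\[
\norm{a^{[l]}*a^{[l']}}_{L^2}\leq2\norm{a^{[1]}*a^{[k]}}_{L^2}\leq C_k\norm a_{s_1}\norm a_k.
\]

ii) We have $Q(a,a)-Q(\tilde a,\tilde a)=Q(a,b)+Q(b,\tilde a)$. By \eqref{eq:key} for the first term and \eqref{eq:conv} for the second, the quantity to be estimated is at most $C\norm{f*b^{[0]}}_{L^2}\norm b_0$, where $f:=a^{[1]}+\tilde a^{[1]}$. Since $2(s-1)\geq d+m$ and $s\geq2$,
\[
\norm{f\mathbf 1_{|p|\leq R}}_{L^1}\leq CK\sqrt{\log R},\qquad\norm{f\mathbf 1_{|p|>R}}_{L^2}\leq CKR^{-1},\qquad\norm{b^{[0]}}_{L^1}\leq CK.
\]
Young's inequality gives $\norm{f*b^{[0]}}_{L^2}\leq C_K\big(\sqrt{\log R}\,\norm b_0+R^{-1}\big)$, and $\norm b_0\leq2K$.
\end{proof}

For the linear part we only need the identity
\begin{equation}\label{eq:energy}
2\Re\int_{\omega_t}(X_\alpha f)\,\overline f\,dz'=\big(\partial_t+v_\alpha\partial_{x_d}\big)\norm f^2_{L^2(\omega_t)},
\end{equation}
valid when $f$ is in $H^1$ on bounded intervals of $x_d$. Here $\partial_t\norm f^2_{L^2(\omega_t)}=\norm{f(t)}^2_{L^2(\R^{d-1})}$. We write $\sqrt v\,a$ for the family $(\sqrt{v_\alpha}\,a_\alpha)_\alpha$.

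\begin{proposition}\label{prop:apriori}
Let $\Lambda\subset\F^\inc$ be finite and symmetric. Let $a$ be a real solution of \eqref{eq:S}, with components in $C^1([0,X];H^k_+(\omega_T))$ for all $k$, such that $\norm{a(x_d)}_{s_1,T}\leq K$ on $[0,X]$. Then for all $k$ and all $x_d\in[0,X]$,
\begin{align}
\norm{\sqrt v\,a(x_d)}_{k,T}^2&\leq e^{c_kKT}\,\norm{\sqrt v\,a(0)}_{k,T}^2,\label{eq:flux}\\
\norm{a(x_d)}_{k,T}^2&\leq C_*\,e^{c_kKT}\,\norm{a(0)}_{k,T}^2.\label{eq:apriori}
\end{align}
The constants $c_k>0$ and $C_*\geq1$ do not depend on $\Lambda$, $X$, $T$ or $K$.
\end{proposition}

\begin{proof}
The operators $D^\nu$ commute with $X_\alpha$. By \eqref{eq:energy} and Lemma \ref{lem:Q} i), for $0\leq t\leq T$,
\[
\partial_t\norm a_{k,t}^2+\partial_{x_d}\norm{\sqrt v\,a}_{k,t}^2\leq c_kK\norm a_{k,t}^2.
\]
Integrate over $[0,x_d]$ and put $Y(t):=\norm{\sqrt v\,a(0)}_{k,T}^2+c_kK\int_0^{x_d}\norm{a(x)}_{k,t}^2\,dx$. This gives
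\[
(c_kK)^{-1}Y'(t)+\norm{\sqrt v\,a(x_d)}_{k,t}^2\leq Y(t).
\]
Both terms on the left are nonnegative. Hence $Y(T)\leq e^{c_kKT}Y(0)$, and \eqref{eq:flux} follows.

To remove the weight, observe that $\min(v_\alpha,v_*)$ takes the same value on the three members of any incoming resonance. If they are collinear, they have the same velocity. If not, each is up to signs a sum of two noncollinear ones, and Assumption \ref{as:res} applies to all three. Consequently, on each level set $\Lambda'\subset\Lambda$ of this function, the restriction of $a$ solves $(S_{\Lambda'})$ and satisfies \eqref{eq:flux} by itself. On $\Lambda'$, either $v_\alpha$ is constant or it lies between $v_*$ and $\sup v$. This proves \eqref{eq:apriori} for each restriction, with $C_*:=\max(1,\sup v/v_*)$. It remains to add these inequalities.
\end{proof}

\subsection{Construction of a solution}\label{sec:exist}

We prove part i) of Theorem \ref{thm:main}. By \eqref{eq:g} we can choose $K:=1+C\norm G_{H^{s_1}(\R^d\times\T^m)}$ so that $K\geq2\sqrt{C_*}\,\norm g_{s_1,t}$ for all $t$. We then set
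\[
T:=\frac{\log2}{c_{s_1}K}.
\]

\subsubsection{Finitely many modes}

Consider \eqref{eq:S} on the finite set $\Lambda_R:=\{\alpha\in\F^\inc:|\n_\alpha|\leq R\}$, with $a_{\alpha|x_d=0}=g_\alpha$. After division by $v_\alpha$, this is a semilinear evolution equation in $x_d$, whose nonlinearity is a quadratic polynomial without derivatives. Its linear part is solved by the translations
\[
f\longmapsto f\big(t-x_d/v_\alpha,\ y-x_d\mathbf v'_\alpha/v_\alpha\big).
\]
Since $v_\alpha>0$, they form a strongly continuous contraction semigroup on each $H^k_+(\omega_T)$. Picard iteration in the algebra $H^{s_1}_+(\omega_T)$ gives a real solution $a^R$ on a maximal interval $[0,X^*)$, and $X^*=\infty$ if its norm stays bounded. The usual inequality $\norm{ff'}_{H^k}\leq C_k(\norm f_{H^{s_1}}\norm{f'}_{H^k}+\norm f_{H^k}\norm{f'}_{H^{s_1}})$ and Gr\"onwall's lemma show that $a^R$ is continuous on $[0,X^*)$ with values in every $H^k_+(\omega_T)$. By the equation it is also $C^1$.

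We have $\norm{a^R(0)}_{s_1,T}<K$. As long as $\norm{a^R}_{s_1,T}\leq K$, estimate \eqref{eq:apriori} improves this bound to $K/\sqrt2$. By continuity the bound holds on all of $[0,X^*)$, so $X^*=\infty$. Applying \eqref{eq:apriori} at every order, and noting that $KT$ does not depend on $G$, we get
\begin{equation}\label{eq:unif}
\sup_{x_d\geq0}\norm{a^R(x_d)}_{k,T}\leq C_k\norm G_{H^k(\omega_T\times\T^m)}\qquad\text{for all }k\text{ and }R.
\end{equation}

\subsubsection{Passing to the limit}

Extend $a^R$ by zero to $\F^\inc$. By \eqref{eq:unif},
\begin{equation}\label{eq:decay}
\sup_{x_d\geq0}\norm{a^R_\alpha(x_d)}_{H^k(\omega_T)}\leq C_{k,l}\,|\n_\alpha|^{-l}\qquad\text{for all }k,l.
\end{equation}
The equation then shows that, for fixed $\alpha$, the functions $a^R_\alpha$ are Lipschitz in $x_d$ with values in each $H^k(\omega_T)$, uniformly in $R$. By Ascoli's theorem and a diagonal extraction, along a sequence $R\to\infty$ each $a^R_\alpha$ converges locally uniformly on $\Omega_T$, together with its derivatives in $z'$. By Fatou's lemma, the limit $a$ satisfies \eqref{eq:unif}, \eqref{eq:decay} and the Lipschitz bounds. The decay \eqref{eq:decay} allows us to pass to the limit in the series $Q_\alpha$. Thus $a$ is a solution of $(S_{\F^\inc})$ of class $H^k$ for every $k$, with trace $g$.

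\subsubsection{The profile}

Set
\[
U^\osc:=\sum_{\alpha\in\F^\inc}a_\alpha r_\alpha e_\alpha,\qquad U^\ev:=\chi(x_d)\sum_{\n\neq0}e^{\psi_d\A(\freq)}w_\n(z')\,e^{i\n\cdot\theta}.
\]
Both series converge normally in every $\mathcal E_{k,T}$: the first by \eqref{eq:decay}, the second by Proposition \ref{prop:stable} and the smoothness of $G$. Their terms belong to the closed subspaces $\P^\osc_{k,T}$ and $\P^\ev_{k,T}$ respectively, so $U:=U^\osc+U^\ev$ is in $\P_{k,T}$. The estimate of the theorem follows from \eqref{eq:pars} and \eqref{eq:unif} for $U^\osc$, and from Parseval's identity and Proposition \ref{prop:stable} for $U^\ev$. The profile $U$ is real and normalized, has no outgoing amplitude, and satisfies \eqref{eq:traces}. By Proposition \ref{prop:red} it solves \eqref{eq:prof}.

\subsection{Uniqueness}

\begin{lemma}\label{lem:uniq}
Let $s\geq1+(d+m)/2$ and let $\Lambda$ be symmetric. Two solutions $a,\tilde a$ of \eqref{eq:S} of class $H^s$ are equal as soon as $a_\alpha=\tilde a_\alpha$ on $\{x_d=0\}$ for every incoming $\alpha\in\Lambda$.
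\end{lemma}

\begin{proof}
Let $b:=a-\tilde a$. Since $v_\alpha\neq0$, the equation shows that $\partial_{x_d}b_\alpha$ is bounded in $L^2(\omega_T)$, so \eqref{eq:energy} applies to $b_\alpha$. Multiply it by $e^{-x_d}$, integrate over $x_d\geq0$ and sum over $\alpha$. The function $J(t):=\int_0^\infty e^{-x_d}\norm{b(x_d)}_{0,t}^2\,dx_d$ satisfies
\[
J'(t)\leq\sup|v|\,J(t)+\sum_{\alpha\in\Lambda}v_\alpha\norm{b_{\alpha|x_d=0}}^2_{L^2(\omega_t)}-2\int_0^\infty e^{-x_d}\Re\langle Q(a,a)-Q(\tilde a,\tilde a),b\rangle_{0,t}\,dx_d.
\]
In the boundary sum, the incoming terms vanish and the outgoing ones are nonpositive. Lemma \ref{lem:Q} ii) gives $J'\leq C\sqrt{\log R}\,J+CR^{-1}$ for all $R\geq2$. As $J(0)=0$,
\[
J(T)\leq CT\,R^{-1}e^{CT\sqrt{\log R}},
\]
and the right-hand side tends to zero as $R\to\infty$.
\end{proof}

Now take any solution of \eqref{eq:prof} in $\P_{s,T}$, and describe it by Proposition \ref{prop:red}. Lemma \ref{lem:uniq}, with $\Lambda=\F^\out$ and $\tilde a=0$, shows that its outgoing amplitudes vanish. Its traces are therefore given by \eqref{eq:traces}. The same lemma with $\Lambda=\F^\inc$ identifies its incoming amplitudes with those of $U$, and \eqref{eq:polev} determines its evanescent part on $\{x_d=0\}$. This completes the proof of Theorem \ref{thm:main}.\qed

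\subsection{Conclusion and perspectives}

The time $T$ is the same for all orders of regularity, a point left open in \cite[Section 6.7]{Kil21}. Moreover, Assumption \ref{as:res} was used only to pass from \eqref{eq:flux} to \eqref{eq:apriori}. If a fixed loss of derivatives is accepted, the small divisor condition can be used for this step instead. Assumption 8 of \cite{Kil21} can then be dropped entirely.

\begin{proposition}\label{prop:sd}
Suppose that Assumptions \ref{as:nc}--\ref{as:mix} and condition \eqref{eq:sd} hold, with $a_1\geq-1$, and let $\ell\geq(1+a_1)/4$ be an integer. Then Theorem \ref{thm:main} remains true, with the $H^{s_1}$ and $H^k$ norms of $G$ replaced by its $H^{s_1+\ell}$ and $H^{k+\ell}$ norms.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vel} below and \eqref{eq:sd}, every $\alpha=(\zeta,\xi)\in\F^\inc$ satisfies
\[
v_\alpha^2\geq c\min\big(1,|\zeta|^{-1-a_1}\big)\geq c\,|\n_\alpha|^{-4\ell}.
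\]
Hence $\norm a_{k,T}\leq C_k\norm{\sqrt v\,a}_{k+\ell,T}$, and \eqref{eq:flux} gives
\[
\norm{a(x_d)}_{k,T}^2\leq C_k\,e^{c_{k+\ell}KT}\norm{a(0)}_{k+\ell,T}^2.
\]
Use this in place of \eqref{eq:apriori} in Section \ref{sec:exist}, with $K:=1+C\norm G_{H^{s_1+\ell}}$ and $T:=\log2/(c_{s_1+\ell}K)$. The rest of the proof is unchanged.
\end{proof}

Assumption \ref{as:mix} is still essential to our argument, since it is what allows the incoming traces to be computed in advance. Removing it, and justifying the expansion, are not attempted here.

\appendix

\section{Additional proofs}

\subsection{Proof of Proposition \ref{prop:stable}}\label{app:stable}

Let $\zeta=(\tau,\eta)\in\Xi_0$, glancing or not. By continuity, $E_-(\zeta)$ is invariant under $\A(\zeta)$. The eigenvalues of the restriction $\A_-(\zeta)$, counted with multiplicity, are the limits as $\lambda\downarrow0$ of the stable eigenvalues of $\A(\tau-i\lambda,\eta)$. Thus none of them has positive real part, and $E^e_-(\zeta)\subset E_-(\zeta)$.

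Let $i\xi$ be an imaginary eigenvalue of $\A(\zeta)$, with $\alpha=(\zeta,\xi)$ and $\tau=\tau_k(\eta,\xi)$. Continue $\tau_k$ holomorphically in its last variable. The eigenvalues $i\xi'$ of $\A(\tau-i\lambda,\eta)$ near $i\xi$ are given by the roots of $\tau_k(\eta,\xi')=\tau-i\lambda$. If $v_\alpha\neq0$, there is one root,
\[
\xi'=\xi+i\lambda/v_\alpha+O(\lambda^2),
\]
and $i\xi'$ is stable exactly when $v_\alpha>0$. If $v_\alpha=0$, then by Assumption \ref{as:two} there are two roots,
\[
\xi'=\xi\pm\big(-2i\lambda/\partial_\xi^2\tau_k(\eta,\xi)\big)^{1/2}+O(\lambda),
\]
and exactly one of them is stable. This proves \eqref{eq:dec}. It also shows that, for every $\zeta\in\Xi_0$, \emph{the imaginary eigenvalues of $\A_-(\zeta)$ are simple}.

Fix $\underline\zeta\in\Xi_0$. In a continuous orthonormal basis of $E_-(\zeta)$, the matrix $\A_-(\zeta)$ is continuous for $\zeta\in\Xi_0$ near $\underline\zeta$. The simple imaginary eigenvalues at $\underline\zeta$ continue as simple eigenvalues $\mu_j(\zeta)$, with $\Re\mu_j\leq0$ and with continuous spectral projectors $P_j(\zeta)$. The other eigenvalues stay inside a fixed contour contained in $\{\Re\mu<0\}$. Therefore
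\[
e^{\psi\A_-(\zeta)}=\sum_je^{\psi\mu_j(\zeta)}P_j(\zeta)+\frac1{2\pi i}\oint e^{\psi\mu}\big(\mu-\A_-(\zeta)\big)^{-1}d\mu
\]
is bounded for $\psi\geq0$ and $\zeta$ near $\underline\zeta$. By compactness of the unit sphere and homogeneity, it is bounded for all $\psi\geq0$ and $\zeta\in\Xi_0$.

Finally, for $\zeta\notin\G$, the projector onto $\C\,r_{(\zeta,\xi)}$ in \eqref{eq:dec} is the mean value
\[
\lim_{R\to\infty}\frac1R\int_0^Re^{-i\xi\psi}e^{\psi\A_-(\zeta)}\,d\psi,
\]
so it obeys the same bound. The projector onto $E^e_-(\zeta)$ is the identity minus at most $N$ of these.\qed

\subsection{A lower bound for the normal velocity}

This lemma is needed only for Proposition \ref{prop:sd}. The estimate appears in \cite{Kil21}, where it is deduced from the block structure.

\begin{lemma}\label{lem:vel}
For all $\alpha=(\zeta,\xi)\in\mathcal C$, we have $v_\alpha^2\geq c\min\big(1,\dist(\zeta,\G)/|\zeta|\big)$.
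\end{lemma}

\begin{proof}
Write $\zeta=(\tau_k(\eta,\xi),\eta)$. By homogeneity we may assume $|(\eta,\xi)|=1$, and then $|\zeta|$ is bounded below by Assumption \ref{as:nc}. By Assumption \ref{as:two} and compactness, there are $\delta,c_0>0$ such that $|\partial_\xi^2\tau_k|\geq c_0$ within distance $\delta/c_0$ of every point of the unit sphere where $|\partial_\xi\tau_k|\leq\delta$. If $|v_\alpha|>\delta$, there is nothing to prove. Otherwise $\partial_\xi\tau_k(\eta,\cdot)$ is monotone on $[\xi-\delta/c_0,\xi+\delta/c_0]$ and vanishes at some $\xi'$ with $|\xi'-\xi|\leq|v_\alpha|/c_0$. The point $(\tau_k(\eta,\xi'),\eta)$ belongs to $\G$, and its distance to $\zeta$ is at most $|v_\alpha|\,|\xi'-\xi|\leq v_\alpha^2/c_0$.
\end{proof}

\end{document}
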